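\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\editd}{d_{\mathrm{edit}}}
\newcommand{\tildeO}{\widetilde{O}}
\newcommand{\GAP}{\mathbf{GAP}}

\title{A Short Proof that Edit Distance Can Be Approximated\\ Within Constant Factor in Truly Sub-Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edit distance counts the single-character changes that separate two strings. Chakraborty, Das, Goldenberg, Kouck\'y and Saks (2018) proved that a randomized algorithm can approximate it within a constant factor in time $\tildeO(n^{12/7})$.

We give a short, self-contained proof of their theorem, with factor $98$. The algorithm draws one uniform sample of blocks of the first string. At regularly spaced positions of the second string it finds the sampled block that fits best, computes exactly around that fit, and uses the triangle inequality elsewhere. The analysis rests on one leave-one-out argument, and makes no distinction between dense and sparse blocks.
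\end{abstract}

\section{Introduction}
\label{sec:intro}

\noindent{\bf Exact computation.}
The \emph{edit distance} $\editd(x,y)$ is the length of a shortest sequence of single-character insertions, deletions and substitutions that turns $x$ into $y$. The textbook dynamic program \cite{WF74} computes it in time $O(|x||y|)$. Faster algorithms are known when the distance is small \cite{Ukk85,LMS98}. For general strings of length $n$, time $O(n^{2-\delta})$ with $\delta>0$ would refute the Strong Exponential Time Hypothesis \cite{BI15}.

\medskip\noindent{\bf Approximation algorithms.}
Andoni, Krauthgamer and Onak \cite{AKO10} achieved a polylogarithmic factor in time $n^{1+\epsilon}$. A constant factor in truly sub-quadratic time was obtained by Boroujeni {\em et al.}~\cite{BEGHS18} with a quantum algorithm, and by Chakraborty {\em et al.}~\cite{CDGKS} with a classical one, which has factor $1680$ and running time $\tildeO(n^{12/7})$. Andoni \cite{And18,And20} simplified the latter algorithm and obtained factor $3+\epsilon$. Goldenberg, Rubinstein and Saha \cite{GRS20} reached that factor in time $n^{1.6+o(1)}$. Constant factors in time $n^{1+\epsilon}$ were achieved first for distant strings \cite{BR20,KS20} and then for all strings \cite{AN20}.

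Recent work gives factor $3+\epsilon$ for metric edit costs \cite{MTW26,DKK26}, factor exactly $3$ \cite{Gor26}, and factor $1+\epsilon$ in time $n^2/2^{\log^{\Omega(1)}n}$ \cite{MR26}. A preprint of OpenAI \cite{Ope26} claims factor $1+\epsilon$ in expected time $n^{1+o(1)}$.

\medskip\noindent{\bf Our results.}
We give a simpler proof of the main theorem of \cite{CDGKS}, in the following form.

\begin{theorem}
\label{thm:main}
Given two strings $x,y$ of length $n$ over an arbitrary alphabet, a randomized algorithm computes a number $U$ in worst-case time $O(n^{12/7}\log^2 n)$ such that $U\ge\editd(x,y)$ always, and $U\le 98\,\editd(x,y)$ with probability at least $1-n^{-5}$.
\end{theorem}

The algorithm can also list at most $U$ edits that turn $x$ into $y$. As in \cite{CDGKS}, we deduce the theorem from a gap version.

\begin{theorem}
\label{thm:gap}
Let $w\ge 2$ be a power of $2$, let $n=w^7$, and let $k\in\{1,2,4,\dots,n\}$. A randomized algorithm $\GAP_k$, given strings $x,y$ of length $n$, computes a number $U\ge\editd(x,y)$ in worst-case time $O(n^{12/7})$. If $\editd(x,y)\le k$, then $U\le 49k$ with probability at least $1/2$.
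\end{theorem}

The contribution is the proof; we do not improve on the later bounds listed above. The gap algorithm of \cite{CDGKS} also saves a factor $(k/n)^{4/7}$ in time when $k\ge n^{4/5}$. Theorem~\ref{thm:main} does not need that saving, and we do not reprove it.

\medskip\noindent{\bf Relation to earlier proofs.}
The proof in \cite{CDGKS} classifies blocks of $x$ as dense or sparse at each of logarithmically many distance thresholds. It clusters the dense blocks, samples the sparse ones, and balances the resulting errors across thresholds.

The simplest earlier approach that we know, and the closest to ours, is Andoni's \cite{And20}; we follow the accounts of it in \cite{DKK26,Gor26}. There each block of $x$ chooses its nearest member of a random sample of substrings of $y$. A sparsity bound shows that few substrings are nearer still. A second stage looks for those few by descending a tree of intervals, and at each node it samples blocks in proportion to their distances from the first sample. A charging argument pays for what this search overlooks. Cutting the tree down to two levels would still leave both sampling stages, the sparsity bound and the charging argument.

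We let the choice go the other way: each position of $y$ chooses its best member of a random sample of blocks of $x$. The new observation is that \emph{these same choices already show where to compute exactly}. So there is no second sample and no search. Each position makes only one choice, so the running time is bounded for every sample and no sparsity bound is needed. Markov's inequality is our only tail bound, and small distances need no separate algorithm.

The other ingredients are known. The reduction to a table of block distances, and the use of the triangle inequality to fill it, come from \cite{BEGHS18,CDGKS}. Charging for changes of shift is in the style of \cite{AKO10}. Our patches are a variant of the diagonal extensions of \cite{CDGKS}. Estimating a distance through a nearest sampled point is the device of Thorup and Zwick \cite{TZ05}, used for edit distance in \cite{And20}. Proposition~\ref{prop:scan} is due to Sellers \cite{Sel80}. The proof of Claim~\ref{claim:few} is an instance of backwards analysis \cite{Sei93}, in the manner of the sampling lemmas in \cite{Cha98,GW01}.

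\medskip\noindent{\bf The framework of the algorithm.}
We take only textbook facts for granted. Edit distance is a metric. It is at least the difference of the two lengths, with equality when one string is a prefix or a suffix of the other. If $x$ is cut into pieces, an optimal alignment cuts $y$ into corresponding (possibly empty) pieces, and the distances between corresponding pieces sum to $\editd(x,y)$.

Let $w,n,k$ be as in Theorem~\ref{thm:gap}, so that our time budget is $O(w^{12})$. Cut $x$ into $m=w^6$ \emph{blocks} $X_1,\dots,X_m$ of length $w$. Write $y(a,j]=y_{a+1}\cdots y_j$, and for $0\le j\le n$ put
\[
c(i,j)=\min_{0\le a\le j}\editd\bigl(X_i,\,y(a,j]\bigr).
\]
This is the cost of the best fit of $X_i$ that ends at position $j$ of $y$. Taking $a=j$ shows that $c(i,j)\le w$.

Let $g=\max(1,k/m)$. Then $g$ divides $w$, and $g-1\le k/m\le g$. A \emph{cell} is a pair $(i,j)$ with
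\[
i\in\{1,\dots,m\},\qquad j\in\{0,g,2g,\dots,n\},\qquad |j-iw|\le 3k .
\]
We call $i$ its \emph{row}, $j$ its \emph{column}, and $j-iw$ its \emph{shift}. A row has at most $6k/g+1\le 6m+1$ cells, so there are $O(w^{12})$ cells. A \emph{table} $T$ assigns a number to each cell, and it is \emph{certified} if $T\ge c$ on every cell. A \emph{path} is a sequence $j_0=0,j_1,\dots,j_m=n$, not necessarily monotone, such that $(i,j_i)$ is a cell for each $i\ge1$. Its \emph{cost} in $T$ is
\[
\sum_{i=1}^m\Bigl(2\,T(i,j_i)+|j_i-j_{i-1}-w|\Bigr).
\]
The algorithm $\GAP_k$ builds a certified table and then outputs the least cost of a path in it.

\medskip\noindent{\bf Simplifying assumptions.}
Appending the same symbol to both strings does not change their distance. So we may assume in Theorem~\ref{thm:main} too that $n=w^7$ with $w\ge2$ a power of $2$; this multiplies $n$ by at most $128$. We work on a RAM with $O(\log n)$-bit words. Symbols are only tested for equality, at unit cost. Logarithms are binary.

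\medskip\noindent{\bf Organization of the paper.}
Section~\ref{sec:overview} explains informally how the table is built, and Section~\ref{sec:table} gives the algorithm and its analysis. Section~\ref{sec:path} treats the cheapest path. Section~\ref{sec:sum} derives the two theorems.

\section{Table algorithm: Overview}
\label{sec:overview}

We evaluate $c$ on a random sample of rows, and call the cheapest sampled cell in each column its \emph{leader}. A leader $(p,j)$ is used twice. First, we estimate every cell $(i,j)$ of its column by $\editd(X_i,X_p)+c(p,j)$. This is within a factor $5$ of $c(i,j)$ unless $(i,j)$ is cheaper than the leader. Second, we evaluate $c$ exactly on a small patch around the leader.

Only the cells on one near-optimal path need good estimates. Split that path into groups so short that a leader anywhere in a group puts the whole group inside a patch. A cell of the path can then be badly estimated only if it beats the leader of its column and its group contains no leader. Had we sampled its row as well, it would have become the \emph{only} leader in its group. In any sample, at most one row per group has that role. By symmetry, one extra random row is unlikely to have it, so few cells of the path are badly estimated.

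To see where the exponent comes from, take $k=\Theta(n)$. Sampling one row in $b$ costs $O(n^2/b)$. The $O(m)$ patches, of side $O(b)$, cost $O(mb^2w^2)$. The table has size $O(m^2)$. All three are $O(w^{12})$ when $b=w^2$ and $n=w^7$.

\section{Table algorithm: pseudo-code and analysis}
\label{sec:table}

\subsection{Pseudo-code}

Let $A$ be a set of rows. Among the cells $(p,j)$ of column $j$ with $p\in A$, the one with least $c(p,j)$ is the \emph{$A$-leader} of the column; ties go to the smallest $p$. A column with no such cell has no $A$-leader. The \emph{patch} of a cell consists of all cells that differ from it by at most $w^2$ in row and by at most $gw^2$ in shift.

\begin{algorithm}[H]
\caption{\emph{BuildTable}$(x,y,k)$}
\begin{enumerate}
\item Draw $t=w^{11}/k$ rows independently and uniformly, and let $A$ be the set of rows drawn. For each $p\in A$, compute $c$ on all cells of row $p$, and compute $\editd(X_i,X_p)$ for all rows $i$ with $|i-p|\le 6k/w$.
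\item For each cell $(i,j)$, set
\[
T(i,j)=\min\bigl\{w,\ \editd(X_i,X_p)+c(p,j)\bigr\}
\]
if column $j$ has an $A$-leader $(p,j)$, and set $T(i,j)=w$ otherwise.
\item For each $A$-leader, compute $c$ on its patch and overwrite $T$ with $c$ there. Return $T$.
\end{enumerate}
\end{algorithm}

Two cells of one column have rows at most $6k/w$ apart, so Step~1 supplies every value that Step~2 uses. We need two facts about $c$.

\begin{proposition}
\label{prop:triangle}
For all rows $i,p$ and all $0\le j\le n$,
\[
c(i,j)\ \le\ \editd(X_i,X_p)+c(p,j)\ \le\ 2c(i,j)+3c(p,j).
\]
\end{proposition}

\begin{proof}
Let $Z_i$ and $Z_p$ be suffixes of $y(0,j]$ that attain $c(i,j)$ and $c(p,j)$. The first inequality follows from $c(i,j)\le\editd(X_i,Z_p)$ and the triangle inequality. One of $Z_i,Z_p$ is a suffix of the other, and their lengths differ from $w$ by at most $c(i,j)$ and $c(p,j)$ respectively. Hence $\editd(Z_i,Z_p)\le c(i,j)+c(p,j)$. Passing from $X_i$ to $X_p$ through $Z_i$ and $Z_p$ gives $\editd(X_i,X_p)\le 2c(i,j)+2c(p,j)$, which is the second inequality.
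\end{proof}

\begin{proposition}[Sellers \cite{Sel80}]
\label{prop:scan}
Given a row $i$ and $0\le j'\le j''\le n$, the values $c(i,j)$ for all $j'\le j\le j''$ can be computed in total time $O\bigl(w(j''-j'+w)\bigr)$.
\end{proposition}

\begin{proof}
Since $c\le w$, a suffix that attains $c(i,j)$ has length at most $2w$. So only starting points $a\ge a'=\max(0,j'-2w)$ matter. Run the textbook dynamic program on $X_i$ and $y(a',j'']$, but set all entries for the empty prefix of $X_i$ to $0$. By the usual induction, the entry for a prefix $P$ of $X_i$ and a position $j$ is $\min_{a'\le a\le j}\editd(P,y(a,j])$. The entries for $P=X_i$ are the required values.
\end{proof}

\subsection{Properties of the table}

\begin{theorem}
\label{thm:table}
The table $T$ returned by BuildTable is always certified. If $\editd(x,y)\le k$, then with probability at least $1/2$ some path has cost at most $49k$ in $T$.
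\end{theorem}

\begin{proof}
The table is certified by Proposition~\ref{prop:triangle} and the bound $c\le w$. Assume now that $\editd(x,y)\le k$. We first fix a path and a partition of the rows into groups. Neither depends on the sample.

\medskip\noindent{\bf The path.}
Choose $0=a_0\le a_1\le\dots\le a_m=n$ with $\sum_i\editd(X_i,y(a_{i-1},a_i])\le k$. Round each $a_i$ down to a multiple $j_i$ of $g$, and put $e_i=\editd(X_i,y(j_{i-1},j_i])$. Rounding raises each of the $m$ distances by at most $2(g-1)\le 2k/m$. Therefore
\begin{equation}
\label{eq:path}
\sum_{i=1}^m e_i\le 3k,\qquad c(i,j_i)\le e_i,\qquad |j_i-j_{i-1}-w|\le e_i .
\end{equation}
The shift $j_i-iw$ starts at $0$ and changes by at most $e_i$ at step $i$, so its absolute value never exceeds $3k$. Thus $z_i=(i,j_i)$ is a cell for every $i\ge1$, and $j_0,\dots,j_m$ is a path.

\medskip\noindent{\bf The groups.}
Let $\phi(i)=i+(e_1+\dots+e_i)/g$, and group the rows by the value of $\lceil\phi(i)/w^2\rceil$. Since $0<\phi(i)\le m+3k/g\le 4m$, there are at most $4w^4$ groups. If rows $i\le i'$ are in the same group, then
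\[
(i'-i)+(e_{i+1}+\dots+e_{i'})/g<w^2,
\]
so each of $z_i,z_{i'}$ lies in the patch of the other.

\medskip\noindent{\bf Missed rows.}
For a set $B$ of rows, say that row $i$ \emph{leads in $B$} if $z_i$ is the $B$-leader of its column. Removing competitors cannot unseat a leader, so a row that leads in $B$ also leads in every subset of $B$ that contains it. Say that $B$ \emph{misses} row $i$ if
\begin{center}
$i$ leads in $B\cup\{i\}$, but no row in the group of $i$ leads in $B$.
\end{center}

\begin{claim}
\label{claim:good}
If the sample $A$ does not miss $i$, then $T(z_i)\le 5c(z_i)$.
\end{claim}

\begin{proof}
If some row in the group of $i$ leads in $A$, then $z_i$ lies in the patch of an $A$-leader, and Step~3 sets $T(z_i)=c(z_i)$. Otherwise $i$ does not lead in $A\cup\{i\}$. Then column $j_i$ has an $A$-leader $(p,j_i)$ with $c(p,j_i)\le c(z_i)$. By Proposition~\ref{prop:triangle}, Step~2 makes $T(z_i)\le 5c(z_i)$, and Step~3 preserves this.
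\end{proof}

\begin{claim}
\label{claim:few}
The number $M$ of rows that $A$ misses satisfies $\mathbb{E}[M]\le 4k/w$.
\end{claim}

\begin{proof}
Draw $t+1$ independent uniform rows $u_0,\dots,u_t$. Let $B=\{u_0,\dots,u_t\}$ and $B_\ell=\{u_h: h\ne\ell\}$. Call the index $\ell$ \emph{bad} if $B_\ell$ misses $u_\ell$. The set $B_\ell$ is distributed as $A$ and is independent of $u_\ell$, so each index is bad with probability $\mathbb{E}[M]/m$.

Let $\ell\ne\ell'$ be bad indices. Since $\ell$ is bad, $u_\ell$ leads in $B$. Hence it leads in the subset $B_{\ell'}$, which contains it. Since $\ell'$ is bad, no row in the group of $u_{\ell'}$ leads in $B_{\ell'}$. So $u_\ell$ and $u_{\ell'}$ are in different groups, and there can be at most $4w^4$ bad indices. Taking expectations gives $(t+1)\,\mathbb{E}[M]/m\le 4w^4$. Thus $\mathbb{E}[M]\le 4w^{10}/t=4k/w$.
\end{proof}

By Markov's inequality, $M\le 8k/w$ with probability at least $1/2$. Use Claim~\ref{claim:good} on the rows that are not missed, and $T\le w$ on the others. By \eqref{eq:path}, the cost of our path is then at most
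\[
\sum_{i=1}^m(10e_i+e_i)+2wM\ \le\ 33k+16k\ =\ 49k. \qedhere
\]
\end{proof}

\subsection{Time complexity of \emph{BuildTable}}

\begin{theorem}
\label{thm:time}
For every outcome of the sampling, BuildTable runs in time $O(w^{12})$.
\end{theorem}

\begin{proof}
Drawing the sample takes time $O(t\log w)=O(w^{12})$. For each $p\in A$, the cells of row $p$ take time $O(wk+w^2)$ by Proposition~\ref{prop:scan}. The $O(k/w+1)$ block distances take time $O(w^2)$ each, which gives the same bound. Since $|A|\le\min(t,m)$, these computations total $O(twk+mw^2)=O(w^{12})$.

Step~2, including finding the leaders, takes constant time per cell.

There are at most $n/g+1$ leaders. A patch meets $O(w^2)$ rows, and in each row its columns span an interval of length at most $2gw^2$. By Proposition~\ref{prop:scan}, one patch takes time $O(w^2\cdot w\cdot gw^2)=O(gw^5)$. So Step~3 takes time $O(nw^5)=O(w^{12})$.
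\end{proof}

\section{Min-cost Paths in Certified Tables}
\label{sec:path}

\begin{lemma}
\label{lem:sound}
In a certified table, every path has cost at least $\editd(x,y)$.
\end{lemma}

\begin{proof}
Given a path $j_0,\dots,j_m$, we edit $x$ in $m$ stages so that after stage $i$ the string is $y(0,j_i]\,X_{i+1}\cdots X_m$. This is $x$ for $i=0$ and $y$ for $i=m$.

For stage $i$, let $y(a,j_i]$ attain $c(i,j_i)$. Comparing lengths gives $|j_i-a-w|\le c(i,j_i)$. First turn the prefix $y(0,j_{i-1}]$ into $y(0,a]$, using
\[
|a-j_{i-1}|\le c(i,j_i)+|j_i-j_{i-1}-w|
\]
insertions or deletions. Then turn $X_i$ into $y(a,j_i]$, using $c(i,j_i)$ edits. Since $c\le T$, the number of edits in this stage is at most the $i$-th term of the cost of the path.
\end{proof}

\noindent{\bf Computing the min-cost.}
Let $U_0(0)=0$, and for each cell $(i,j)$ let
\[
U_i(j)=2\,T(i,j)+\min_{j'}\bigl(U_{i-1}(j')+|j-w-j'|\bigr),
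\]
where $j'$ ranges over the columns of the cells in row $i-1$ (for $i=1$, only $j'=0$). Then $U_m(n)$ is the least cost of a path. The minimum over $j'\le j-w$ is $j-w$ plus a prefix minimum of $U_{i-1}(j')-j'$. The minimum over $j'>j-w$ is $w-j$ plus a suffix minimum of $U_{i-1}(j')+j'$. So two sweeps compute a row in time $O(m)$, and the total time is $O(m^2)=O(w^{12})$.

\section{Summing up}
\label{sec:sum}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The algorithm $\GAP_k$ runs \emph{BuildTable} and outputs the least cost of a path in the resulting table. By Theorem~\ref{thm:time} and Section~\ref{sec:path}, this takes time $O(w^{12})=O(n^{12/7})$. Theorem~\ref{thm:table} and Lemma~\ref{lem:sound} give the two bounds on the output.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:gap}]
If $x=y$, output $0$. Otherwise make $5\log n$ independent runs of $\GAP_k$ for each $k\in\{1,2,4,\dots,n\}$, and output the least value $U$ obtained. This takes time $O(n^{12/7}\log^2n)$, and $U\ge\editd(x,y)$ always. Since $1\le\editd(x,y)\le n$, one of the values $k$ satisfies $\editd(x,y)\le k<2\,\editd(x,y)$. With probability at least $1-2^{-5\log n}=1-n^{-5}$, some run with this $k$ returns at most $49k<98\,\editd(x,y)$.
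\end{proof}

To list the edits, trace back the cheapest path of the best run and follow the proof of Lemma~\ref{lem:sound}. Aligning the blocks takes $O(w^2)$ additional time for each of them.

\end{document}
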